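# Sharp bounds on the compactness at which the trace of the energy-momentum tensor changes sign in a neutron star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of scalar-tensor gravity with neutron stars rely on the sign of the trace $T=3p-\epsilon$ in the stellar core. Sampled equations of state suggest that the central trace vanishes near the compactness $C\approx0.26$. We replace sampling by an exact analysis. For each central ratio $p_c/\epsilon_c\le1/3$, we characterize the full range of $C$ over all causal equations of state whose adiabatic index $\Gamma$ lies in a given band above 2. Both endpoints are attained by two-piece equations of state. We prove that a star with vanishing central trace has $0.203<C<0.314$ if $\Gamma\ge2$, and $1/4<C<3/10$ if $\Gamma\ge3$. We also identify the most compact causal star with $T\le0$ throughout, allowing for phase transitions.

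## I. Introduction and Summary

In scalar-tensor theories of gravity, the scalar field is sourced by the trace $T=3p-\epsilon$, where $p$ is the pressure and $\epsilon$ the energy density. A neutron star with $T>0$ in its core can scalarize or collapse in theories that pass weak-field tests [1]. To exploit this, one must infer the sign of $T$ from observable quantities.

Podkowka, Mendes, and Poisson [2] sampled piecewise-polytropic equations of state (EoS). They found that the central trace $T_c$ vanishes at the compactness $C=M/R=0.262^{+0.011}_{-0.017}$ (90% interval). Garibay, Ecker, and Rezzolla [3] obtained $0.269$ with a sound-speed parametrization. Saes and Mendes [4] extended the observation to an approximate relation between $C$ and $X_c=p_c/\epsilon_c$. Such results depend on the family that is sampled: interacting quark stars, for example, give $0.291$ [5].

The known bounds for whole classes of EoS with $T\le0$ are one-sided. Heinzle's theorem [6] gives $C\le7/18$ when the density does not increase outward. Bondi's phase-plane analysis [7], put on a rigorous basis in Ref. [8], gives about $0.35$ for $\epsilon\ge3p$. Bondi also studied numerically stars with a conformal core and a stiff envelope. Optimal control [9,10] yields extremal EoS when the sound speed $c_s$ is bounded and the central density is fixed. To our knowledge, the range of $C$ at fixed $X_c$ has not been determined.

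We prove three results. Here $\Gamma=(\epsilon+p)c_s^2/p$, and "causal" means $0\le c_s\le1$.

**Result 1.** Fix $0<X_c\le1/3$, $2\le\Gamma_-\le4$, and $\Gamma_-\le\Gamma_+\le\infty$. Over all causal EoS with $\Gamma_-\le\Gamma\le\Gamma_+$, the compactness fills exactly an interval $[C_-,C_+]$. The maximum is attained by a star that is as soft as allowed inside some sphere and as stiff as allowed outside it. The minimum is attained by a star with the opposite arrangement.

**Result 2.** Every causal star with $T_c=0$ satisfies

$$
0.203<C<0.314\quad\text{if }\Gamma\ge2,\qquad\qquad \tfrac14<C<\tfrac3{10}\quad\text{if }\Gamma\ge3. \tag{1}
$$

**Result 3.** (a) Among all causal stars with $T\le0$ throughout, phase transitions included, $C$ is maximized by a star with $p=\epsilon/3$ inside some sphere and $c_s=1$ outside it. (b) Among causal stars with $\Gamma\ge\Gamma_-$, the condition $T_c\le0$ implies $C\le C_+$, where $C_+$ is taken at $X_c=1/3$ and $\Gamma_+=\infty$. In particular, the upper bounds in Eq. (1) hold whenever $T_c\le0$.

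Result 1 reduces an infinite-dimensional problem to two one-parameter families of stars. The constants in Eq. (1) are outer bounds on its endpoints. The configuration in Result 3(a) goes back to Bondi; our contribution there is the proof that no other causal EoS exceeds it. A crust is included in Sec. IV D.

We set $G=c=1$. No numerical integration is used. Decimal constants are values of explicit expressions, rounded in the safe direction.

## II. Setting

### A. Equations of state

We consider static, spherical perfect-fluid stars with a regular center, finite radius, and $p<\epsilon$. The function $\epsilon(p)$ is nondecreasing and piecewise $C^1$ for $p>0$, and may have finitely many jumps. Define

$$
H=\int_0^p\frac{dp'}{\epsilon+p'},\qquad X=\frac p\epsilon=\tanh\Theta,\qquad k=\frac{p}{\epsilon+3p}=\frac1{3+\coth\Theta}.
$$

The trace vanishes at $\Theta_*=\frac12\ln2$, where $k=1/6$. We measure stiffness by

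$$
\nu:=\frac{d\Theta}{dH}=1-\frac{X}{1-X}\left(c_s^{-2}-1\right)=\frac{1-(1+X)/\Gamma}{1-X}. \tag{2}
$$

Causality means $\nu\le1$, with $\Theta$ jumping upward when a phase transition is crossed outward. Since $H$ is finite while $\ln p=\int(1+\coth\Theta)\,dH$ diverges at the surface, a causal EoS has $\Theta\to0$ there, and hence $\Theta\le H$. The condition $\Gamma\ge2$ is equivalent to $\nu\ge1/2$, and $\Gamma\ge3$ implies $\nu\ge2/3$. A function $\nu(\Theta)$ fixes the EoS up to an overall scale, which does not affect $C$.

A *band* is a pair of nondecreasing Lipschitz functions with $\frac12\le\nu_-(\Theta)\le\nu_+(\Theta)\le1$. For constant $\Gamma\ge2$, the last expression in Eq. (2) is nondecreasing in $\Theta$. The class in Result 1 is therefore a band, with the upper edge capped at 1. We shall prove Results 1 and 3(b) for every band.

### B. Hydrostatic equilibrium

We use Bondi's variables $u=m/r$, $v=4\pi r^2p$, and $w=4\pi r^2\epsilon$, together with $f=\sqrt{1-2u}$ and $g=(u+v)/f$. Following Lindblom [11], we take $\eta=H_c-H$ as the independent variable, and denote $d/d\eta$ by a prime. The structure equations give $r'/r=f/g$ and

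$$
f'=f-\frac{w+v}{g},\qquad v'=\frac{2vf}{g}-(w+v),\qquad g'=\frac{w+3v}{g}-f-g. \tag{3}
$$

Define $\beta$ and $x$ by

$$
\cosh\beta=f+g,\qquad \sinh^2\beta=g^2+2v,\qquad x=\frac{g^2}{g^2+2v}. \tag{4}
$$

The level sets of $\beta$ are Bondi's parabolas. Equation (3) gives $(f+g)'=2v/g-g$. Using also $1-x=2v/\sinh^2\beta$, we obtain

$$
\beta'=-b(x),\qquad x'=(1-x)E,\qquad \Theta'=-\nu, \tag{5}
$$

where

$$
b=\frac{2x-1}{\sqrt x},\qquad E=3+\coth\Theta-4\sqrt x\coth\beta .
$$

At the center and at the surface, respectively,

$$
x\to0,\quad \frac{\beta}{\sqrt x}\to6k_c;\qquad\qquad x\to1,\quad \beta\to\beta_s=-\tfrac12\ln(1-2C). \tag{6}
$$

Thus $C$ is an increasing function of $\beta_s$. With the mean density $\bar\epsilon=3m/(4\pi r^3)$, the first of Eqs. (3) integrates to

$$
-\tfrac12\ln(1-2u)=\int_p^{p_c}\left[\frac3{\bar\epsilon+3p'}-\frac1{\epsilon+p'}\right]dp'. \tag{7}
$$

We use the standard existence of regular solutions [12] and their continuous dependence on parameters.

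### C. Core and envelope

We call $x<1/2$ the *core* and $x>1/2$ the *envelope*. The variable $\beta$ increases in the core and decreases in the envelope. A subscript 1 denotes values at $x=1/2$.

We first show that $x$ is monotone. At a zero of $E$,

$$
E'=\nu\,\mathrm{csch}^2\Theta+4(1-2x)\,\mathrm{csch}^2\beta . \tag{8}
$$

If $\nu\ge0$, this is positive for $x<1/2$, and also at $x=1/2$ if $\nu>0$. Since $E>0$ at the center, $E$ remains positive in the core.

If $\nu\ge1/2$, the value $x=1/2$ is reached. Otherwise $\coth\beta$ would stay bounded while $\int\coth\Theta\,d\eta$ diverges, which forces $x\to1$.

For a conformal fluid ($\nu=0$), the only alternative to crossing $x=1/2$ with $E>0$ is a monotone approach to the equilibrium $x=1/2$, $E=0$. Its eigenvalues solve $\lambda^2+\sqrt2\coth\beta\,\lambda+4\,\mathrm{csch}^2\beta=0$. They are complex, because $\coth^2\beta=(3+\coth\Theta)^2/8>8/7$, so a monotone approach is impossible.

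In the envelope, put $\tau=\coth\Theta\ge3$. At $E=0$ we have $\mathrm{csch}^2\beta=(\tau+3)^2/(16x)-1$. The negative term in Eq. (8) is then largest in magnitude at $x=1$, which gives

$$
E'\ge(\tau-1)\left[\nu(\tau+1)-\tfrac14(\tau+7)\right]. \tag{9}
$$

Hence $E$ stays positive in the envelope if $\nu=1$, or if $\nu\ge1/2$ and $\coth\Theta_1>5$.

If $\nu=1$ in the envelope, $E_1>0$ implies $\beta_1>2\sqrt2\,k_1>\Theta_1$. Since $b\le1$, the envelope then ends at a finite radius, with $\beta_s\ge\beta_1-\Theta_1>0$.

### D. Comparison of cores

Our comparisons are of Kamke–Müller type [13]. A region defined by two inequalities is preserved if the flow does not point outward on either face. This follows by applying Gronwall's inequality to the larger of the two violations.

We call star $B$ *softer* than star $A$ on an interval if, for some Lipschitz function $\hat\nu\ge0$,

$$
\nu_B\le\hat\nu(\Theta_B),\qquad \nu_A\ge\hat\nu(\Theta_A).
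$$

In every application, one of the two stars follows $\hat\nu$ exactly. Stars are compared at equal $x$, using

$$
\frac{d\beta}{dx}=\frac{-b}{(1-x)E},\qquad \frac{d\Theta}{dx}=\frac{-\nu}{(1-x)E}. \tag{10}
$$

Note that $E$ decreases with $\Theta$ and increases with $\beta$.

**Lemma 1.** Let $A$ have $\nu_A\ge0$.

(i) If $B$ is softer than $A$, $\nu_B\ge0$, and $\Theta_c^B\ge\Theta_c^A$, then $\beta_B\ge\beta_A$ and $\Theta_B\ge\Theta_A$ throughout the core.

(ii) Suppose that $\beta_B=\beta_A$ and $\Theta_B<\Theta_A$ at $x=1/2$. Then $\beta_B>\beta_A$ just inside that point. If $B$ is softer than $A$ for $x_0\le x\le1/2$, the gap $\beta_B-\beta_A$ does not shrink as $x$ decreases to $x_0$. Here $B$ may have $\nu_B<0$ and phase transitions.

*Proof.* (i) On the face $\beta_B=\beta_A$ we have $0<E_B\le E_A$, so $d\beta_B/dx\ge d\beta_A/dx$. On the face $\Theta_B=\Theta_A$ we have $E_B\ge E_A$ and $0\le\nu_B\le\nu_A$, so $d\Theta_B/dx\ge d\Theta_A/dx$. If $\Theta_c^B>\Theta_c^A$, Eq. (6) places the stars in the region near the center. Equal central values follow by perturbing the star that obeys $\hat\nu$ and taking a limit.

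(ii) In the region $\beta_B\ge\beta_A$, $\Theta_B\le\Theta_A$, we have $E_B\ge E_A>0$. So $x$ is monotone along $B$, and $d\beta_B/dx\le d\beta_A/dx$, strictly so just inside $x=1/2$. On the face $\Theta_B=\Theta_A$ we have $d\Theta_B/dx\ge d\Theta_A/dx$. Jumps lower $\Theta_B$ when crossed inward. The region is therefore preserved as $x$ decreases. ∎

## III. Properties of a star with $T_c=0$

In this section $\frac12\le\nu\le1$. We bound $\beta_1$ from both sides, and then bound the decrease of $\beta$ across the envelope.

### A. The stiffest star

Let $S$ be the star with $\nu=1$ and $T_c=0$. In units with $p_c=1$, it has $\epsilon=p+2$. The quantity

$$
-\frac{dp}{d(r^2)}=\frac{2\pi(\epsilon+p)(\bar\epsilon/3+p)}{1-2u}
$$

has logarithmic $\eta$-derivative at most $(w-4u-3v)/(u+v)$. This is negative because $w\le3u$.

It follows that $\Delta=1-p$ is concave in $r^2$. Its volume average is therefore at least $3\Delta/5$, so that $\bar\epsilon\le3-3\Delta/5$. Equation (7) then yields

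$$
1-2u\le\frac{(1-3\Delta/5)^{5/3}}{1-\Delta/2}. \tag{11}
$$

We evaluate this at three points.

- At $\Delta=1$ it gives $\beta_s>0.41$ and $C>0.282$.
- At $\Delta=3/4$ it gives $u>0.2046$, while $v/u=3p/\bar\epsilon\ge5/17$. Then $\cosh\beta=(1-u+v)/\sqrt{1-2u}>1.1131$, so $\beta>0.471$.
- At $\Delta=7/9$, where $X=0.1$, it gives $u>0.213$, while $v/u\le3p/\epsilon=0.3$. Then $(u+v)^2/(uv)>5.6>2(1-2u)/u$, which means $x>1/2$.

By Lemma 1(i), every star with $T_c=0$ therefore has

$$
\beta_1>0.471,\qquad\Theta_1>0.1. \tag{12}
$$

### B. Upper bounds in the core

Here we allow any $X_c\le1/3$. Introduce

$$
y=\frac{\tanh\beta}{\sqrt x},\qquad P=\frac{4k}{y}=\frac23+\delta,\qquad \sigma=x(1-x).
$$

Then $E=(1-P)/k$, and $\delta=O(x)$ at the center. The variable $P$ is a relativistic analogue of the Newtonian homology invariants [14]. Equation (10), with $dk/d\Theta=(1-2k)(1-4k)$, gives

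$$
\sinh^2\beta=36k_c^2\,\sigma\exp\int_0^x\frac{9\delta}{1-3\delta}\,\frac{1-2x}{2\sigma}\,dx \tag{13}
$$

and

$$
4(1-x)\left(\frac1P-1\right)\frac{d\delta}{dx}=-\frac{3\delta}{x}+\frac23+4\delta+(1-2x)Py^2-4\Lambda , \tag{14}
$$

where $\Lambda=\nu(1-2k)(1-4k)$. If $\Gamma\ge\Gamma_-$, then

$$
\Lambda\ge\Lambda_-(k):=(1-2k)\left[1-3k-\frac{1-2k}{\Gamma_-}\right].
$$

The function $\Lambda_-$ is convex and decreasing for $k\le1/6$.

We claim that $\delta\le\bar\delta$ in the core, and with it $y\le\bar y$, where

$$
\begin{aligned}
\Gamma_-=2:&\qquad \bar\delta=\sigma/5, &&\bar y=1-x/2,\\
\Gamma_-=3:&\qquad \bar\delta=x/7-2x^2/5, &&\bar y=1-3x/5 .
\end{aligned} \tag{15}
$$

Near the center, Eq. (14) reads $2x\,d\delta/dx+3\delta=x(\frac23+24k_c^2-4\Lambda)+O(x^2)$. Thus $\limsup\delta/x$ is at most $8/45$ in the first case and $16/135$ in the second. So $\delta<\bar\delta$ initially.

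As long as $\delta\le\alpha\sigma$, Eq. (13) gives

$$
\sinh^2\beta\le36k_c^2\,\sigma(1-3\alpha\sigma)^{-3/2},\qquad y^2\le\frac{1-x}{1+(1-9\alpha/2)\sigma}. \tag{16}
$$

Taking $\alpha=1/5$ and $\alpha=1/7$, respectively, shows that $y\le\bar y$ as long as $\delta\le\bar\delta$.

Put $\bar P=2/3+\bar\delta$. By Eq. (14), $\delta$ cannot reach $\bar\delta$ from below if the following function is positive:

$$
\mathcal R=4(1-x)\left(\frac1{\bar P}-1\right)\frac{d\bar\delta}{dx}+\frac{3\bar\delta}{x}-\frac23-4\bar\delta-(1-2x)\bar P\bar y^2+4\Lambda_-(\bar P\bar y/4).
$$

We bound the last term by its tangent line, which is $\frac49+\frac53(\frac23-\bar P\bar y)$ for $\Gamma_-=2$ and $\frac{20}{27}+\frac{19}9(\frac23-\bar P\bar y)$ for $\Gamma_-=3$. For $\Gamma_-=2$ we also use $1/\bar P-1\ge\frac12-\frac94\bar\delta$. Expansion gives, on $0\le x\le1/2$,

$$
\begin{aligned}
\Gamma_-=2:&\qquad \mathcal R\ge\tfrac19-0.94x+2.84x^2-2.7x^3+1.2x^4,\\
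\Gamma_-=3:&\qquad \bar P\mathcal R\ge0.081-0.855x+3.1x^2-3.17x^3+1.18x^4 .
\end{aligned}
$$

Both quartics are convex on this interval and increasing at $x=1/4$. For $x\le1/4$ they are at least $\frac19-0.94x+2.24x^2$ and $0.081-0.855x+2.38x^2$, respectively, and these quadratics have no real roots. This proves Eq. (15).

For $\Gamma_-=2$, Eq. (16) now gives $\sinh^2\beta_1\le\frac14(0.85)^{-3/2}$. For $\Gamma_-=3$ we have $9\bar\delta/(1-3\bar\delta)\le9\bar\delta+28.1\bar\delta^2$, so the exponent in Eq. (13) at $x=1/2$ is at most

$$
\tfrac92\left[\tfrac17(1-\ln2)-\tfrac25\left(\tfrac34-\ln2\right)\right]+0.0041<0.0991 .
$$

Therefore

$$
\beta_1<0.5385\quad(\Gamma\ge2),\qquad\qquad\beta_1<0.504\quad(\Gamma\ge3). \tag{17}
$$

The bound $P_1\le\bar P_1$, with $\bar P_1=43/60$ or $67/105$, gives $\Theta_1\le\bar\Theta(\beta_1)$, where

$$
\coth\bar\Theta=\frac{2\sqrt2}{\bar P_1}\coth\beta_1-3 . \tag{18}
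$$

By Eq. (17), $\bar\Theta<0.202$ in the first case and $\bar\Theta<0.155$ in the second. In particular $\coth\Theta_1>5$, so $E>0$ in the envelope.

The inequalities $\coth\bar\Theta\le1/\bar\Theta+\bar\Theta/3$ and $\beta_1\coth\beta_1\ge1+0.32\beta_1^2$ also give

$$
\beta_1/\bar\Theta\ge3.946(1+0.32\beta_1^2)-3.068\beta_1>2.65 . \tag{19}
$$

### C. The envelope

We first bound $\beta_s$ from below, still for any $X_c\le1/3$. We have $\nu\ge1/n$, with $n=2$ for $\Gamma\ge2$ and $n=3/2$ for $\Gamma\ge3$. Put $q=2(1-x)$. Since $x\ge1/2$ and $\beta\le\beta_1$,

$$
\frac{d\ln q}{d\Theta}=\frac E\nu\le n\left(\coth\Theta+3-2\sqrt2\coth\beta_1\right)\le\frac n\Theta-\frac a{\bar\Theta}.
$$

By Eq. (18), the last step holds for any $a\le n[\bar P_1-3(1-\bar P_1)\bar\Theta-\bar\Theta^2/3]$. We may take $a=1.06$ and $a=0.69$ in the two cases.

Integration gives $q\ge q_0:=t^ne^{a(1-t)}$, where $t=\Theta/\bar\Theta$. Moreover, $b=(1-q)/\sqrt{1-q/2}\le1-0.585q-0.415q^2$. Hence

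$$
\beta_1-\beta_s=\int b\,\frac{d\Theta}{\nu}\le n\bar\Theta\int_0^1\left(1-0.585q_0-0.415q_0^2\right)dt .
$$

The integrals are bounded by keeping four terms of the positive series

$$
\int_0^1t^\mu e^{a(1-t)}dt=\sum_{j\ge0}\frac{a^j}{(\mu+1)\cdots(\mu+j+1)} .
$$

The result is

$$
\beta_s\ge\beta_1-1.24\,\bar\Theta\quad(\Gamma\ge2),\qquad\qquad\beta_s\ge\beta_1-0.86\,\bar\Theta\quad(\Gamma\ge3). \tag{20}
$$

By Eq. (19) these bounds are positive, so every such star has a finite radius. They also increase with $\beta_1$, because

$$
\frac{d\bar\Theta}{d\beta_1}=\frac{2\sqrt2}{\bar P_1}\,\frac{\sinh^2\bar\Theta}{\sinh^2\beta_1}<0.64 .
$$

For $T_c=0$ we may therefore insert $\beta_1=0.471$, at which $\bar\Theta<0.1686$ and $\bar\Theta<0.142$, respectively. This gives $\beta_s>0.261$ for $\Gamma\ge2$, and $\beta_s>0.348$ for $\Gamma\ge3$.

For the upper bound, let $T_c=0$ and suppose that $\beta_s\ge0.458$. Then $4\coth\beta<9.34$ in the envelope. By Eq. (12) and $\Theta\le H$, the layer $H\le0.1$ lies in the envelope. With $t=10H$, it obeys

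$$
\frac{d\ln(1-x)}{dH}=E\ge\frac{10}t+3-9.34\sqrt x .
$$

The function $\underline x=(6-t)/(6+4t)$ equals $1/2$ at $t=1$, and satisfies $d\ln(1-\underline x)/dH=10/t-20/(3+2t)$. It is a lower barrier for $x$ as $t$ decreases, since $(29+6t)^2>43.62\,(6-t)(3+2t)$ for all $t$. Jensen's inequality with the weight $2(1-t)$ now gives

$$
\beta_1-\beta_s\ge0.1\int_0^1\frac{3\sqrt2\,(1-t)\,dt}{\sqrt{(3+2t)(6-t)}}\ge\frac{0.15\sqrt2}{\sqrt{62/3}}>0.0466 .
$$

With Eq. (17), this yields $\beta_s<0.492$ for $\Gamma\ge2$. For $\Gamma\ge3$ it contradicts the supposition, so $\beta_s<0.458$.

Converting the four bounds on $\beta_s$ with $C=(1-e^{-2\beta_s})/2$ proves Result 2.

## IV. Extremal equations of state and inference of $T_c$

### A. Comparison of envelopes

Lemma 1 does not extend to the envelope in the variables $(\beta,\Theta)$. We use instead

$$
Z=\frac{\Theta+\Theta_0}{\beta},\qquad Z'=\frac{Zb-\nu}{\beta},
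$$

where $\Theta_0>0$ is a constant. Define the increasing convex function

$$
F(\Theta)=3\sinh^2\Theta+\sinh\Theta\cosh\Theta-\Theta .
$$

Its role comes from the identity

$$
\frac{d}{d\Theta}\left[(\Theta+\Theta_0)(3+\coth\Theta)\right]=\frac{F(\Theta)-\Theta_0}{\sinh^2\Theta}. \tag{21}
$$

Since $\beta\coth\beta$ is increasing, it follows that $\beta E$ decreases with $\beta$ at fixed $x$ and $Z$, provided $F(\Theta)\le\Theta_0$.

**Lemma 2.** Let envelope $B$ be softer than envelope $A$, with $\hat\nu$ nondecreasing, $E_A>0$, and $F(\Theta_1^A)\le\Theta_0$. Suppose that one of them, the *reference*, has $\nu=\hat\nu$, $E>0$, and $\hat\nu(0)\beta_s\ge\Theta_0$. If $\beta_B\le\beta_A$ and $Z_B\ge Z_A$ at $x=1/2$, then $\beta_s^B\le\beta_s^A$. If $A$ is the reference, $x$ need not be monotone along $B$.

*Proof.* Along the reference, $b$ increases outward, so $\beta\ge\beta_s+bH$. Also $H\ge\Theta/\hat\nu(\Theta)$, because $\hat\nu$ is nondecreasing. As $b\le1$, we obtain $\hat\nu(\Theta)\beta\ge\Theta_0+b\Theta\ge b(\Theta+\Theta_0)$. That is,

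$$
\hat\nu(\Theta)\ge Zb\quad\text{along the reference.} \tag{22}
$$

We follow $B$ and compare it with $A$ at the current value of $x$, in the region $\beta_B\le\beta_A$, $Z_B\ge Z_A$.

On the face $\beta_B=\beta_A$, we have $\Theta_B\ge\Theta_A$ and so $E_B\le E_A$. Hence

$$
(\beta_B-\beta_A)'=-b\,(1-E_B/E_A)\le0 .
$$

On the face $Z_B=Z_A=Z$, we have $\Theta_B\le\Theta_A$ and so $\nu_B\le\nu_A$. Equation (22) gives $\nu_A\ge Zb$, whichever envelope is the reference. Equation (21) gives $\beta_BE_B\ge\beta_AE_A>0$. Hence

$$
\beta_B\,(Z_B-Z_A)'=(\nu_A-Zb)\frac{\beta_BE_B}{\beta_AE_A}-(\nu_B-Zb)\ge\nu_A-\nu_B\ge0 . \tag{23}
$$

Phase transitions in $B$ only raise $Z_B$. The region is therefore preserved up to $x=1$. ∎

### B. Range of the compactness

We now prove Result 1. Fix $X_c\le1/3$ and a band.

Every star in the band satisfies $\frac12\beta_s\ge F(\Theta_1)$. Indeed, Eqs. (19) and (20) give $\beta_s\ge1.41\,\bar\Theta$, while convexity gives $F(\Theta)\le0.645\,\Theta$ for $\Theta\le0.202$. Thus any star whose envelope follows an edge of the band can serve as the reference in Lemma 2, with $\Theta_0=F(\Theta_1)$.

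Take an arbitrary star in the band. By Lemma 1(i), its $\beta_1$ lies between the values for the pure $\nu_+$ star and the pure $\nu_-$ star.

*Upper bound.* Consider the stars with $\nu=\nu_-$ for $x<x_0$ and $\nu=\nu_+$ for $x>x_0$, where $0\le x_0\le1/2$. By continuity, one of them, $A$, has the same $\beta_1$ as the given star $B$.

We claim that $\Theta_1^B\ge\Theta_1^A$. Suppose not. Lemma 1(ii) then gives $\beta_B>\beta_A$ at $x_0$, or just inside it if $x_0=1/2$.

- If $x_0>0$, this contradicts Lemma 1(i), since $A$ is the pure $\nu_-$ star up to $x_0$.
- If $x_0=0$, it contradicts $\beta\to0$ at the center.

So $Z_B\ge Z_A$ at $x=1/2$. Lemma 2, with reference $A$, gives $\beta_s^B\le\beta_s^A$.

*Lower bound.* Call the given star $A$. Choose $B$ with $\nu=\nu_+$ for $x<x_0$, $\nu=\nu_-$ for $x>x_0$, and the same $\beta_1$.

If $\Theta_1^B<\Theta_1^A$, Lemma 1(ii) again gives $\beta_B>\beta_A$ at, or just inside, $x_0$. This is impossible for the same two reasons, since $B$ is now the pure $\nu_+$ star up to $x_0$. So $\Theta_1^B\ge\Theta_1^A$. Lemma 2, with reference $B$, gives $\beta_s^B\le\beta_s^A$.

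Both families lie in the band and depend continuously on $x_0\in[0,1/2]$, so the extrema $C_\pm$ are attained. If the junction is also allowed to move through the envelope, each family connects the two pure stars. Every value between $C_-$ and $C_+$ therefore occurs. This proves Result 1.

### C. Threshold for a positive trace

To prove Result 3, set $\nu_+=1$. In case (a), set $\nu_-=0$. Consider the stars with $T_c=0$, $\nu=\nu_-$ for $x<x_0$, and $\nu=1$ for $x>x_0$, where $0\le x_0\le1/2$. Let $\beta_+$ be their largest $\beta_s$.

This family contains $S$, so $\beta_+>0.41$. We may thus use Lemma 2 with the fixed constant

$$
\Theta_0=F(\Theta_*)=\tfrac34-\tfrac12\ln2<0.41 .
$$

Let $B$ be any star in the class considered. Denote by $\beta_1$ and $\Theta_1^B$ its values at its last crossing of $x=1/2$, taking the inner limit if there is a jump. We must show that $\beta_s^B\le\beta_+$. Since $\beta_s^B\le\beta_1$, we may assume that $\beta_1>\beta_+$.

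Let $\tilde\beta(x)$ describe the core of the pure $\nu_-$ star with $T_c=0$. Then $\beta_B\le\tilde\beta(x)$ whenever $x\le1/2$. In case (b), this is Lemma 1(i).

In case (a), the inequality holds near the center, after perturbing the conformal star as in Lemma 1(i). At a contact point, $\Theta_B\le\Theta_*$ gives $E_B\ge\tilde E>0$, so that $(\beta_B-\tilde\beta)'=-b(1-E_B/\tilde E)\le0$. Excursions into $x>1/2$ only lower $\beta_B$.

There are now two possibilities.

*First, suppose that $\beta_1\ge\beta_1^S$.* Choose the member $A$ of the family with the same $\beta_1$. As in Sec. IV B, $\Theta_1^B\ge\Theta_1^A$.

For $0<\Theta\le\Theta_1^A$, let $V(\Theta)$ be the surface value of the $\nu=1$ envelope that starts from $(\beta_1,\Theta)$. These envelopes have $E>0$ by Sec. II C. The function $V$ is continuous, with $V(\Theta_1^A)\le\beta_+$ and $V(0^+)=\beta_1>\beta_+$. So one of these envelopes has $V=\beta_+$. Using it as the reference in Lemma 2 gives $\beta_s^B\le\beta_+$.

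*Second, suppose that $\beta_1<\beta_1^S$.* By Eq. (16) and continuity, a pure $\nu=1$ star $S'$ with $X_c<1/3$ has this value of $\beta_1$. Lemma 1(ii), applied down to the center, gives $\Theta_1^B\ge\Theta_1^{S'}$.

We next compare $S'$ with $S$. Lemma 1(i) gives $\beta_{S'}\le\beta_S$ in the core. At the center,

$$
\sqrt x\,Z\to\tfrac16(\Theta_c+\Theta_0)(3+\coth\Theta_c),
$$

so Eq. (21) gives $Z_{S'}>Z_S$ there. Equation (23) remains valid in the core, where $b\le0$, and it preserves this ordering.

At $x=1/2$ we thus have $\beta_B\le\beta_S$ and $Z_B\ge Z_{S'}\ge Z_S$. Lemma 2, with reference $S$, gives $\beta_s^B\le\beta_s^S\le\beta_+$. This proves Result 3.

### D. Effect of a crust

A neutron-star crust has $\Gamma<2$, but its effect can be bounded. The estimate below is a rigorous form of the familiar thin-crust shift [15].

Suppose that the band conditions hold for $p\ge p_t$, and that $\epsilon(p)$ is merely nondecreasing below $p_t$. Let $H_t$ and $\Theta_t\le0.1$ be the values at $p_t$. Let $\beta_\pm=-\frac12\ln(1-2C_\pm)$ at $X_c=1/3$. Then a star with $T_c=0$ satisfies

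$$
\beta_--H_t\le\beta_s\le\beta_+-H_t+2\Theta_t+\frac{4\pi R^3p_t}{M}. \tag{24}
$$

To see this, replace the crust by matter with $\nu=\nu_+$. This gives a star in the band, with at most $2\Theta_t$ of enthalpy below $p_t$.

By Eq. (12), the point $p_t$ lies in the envelope of the new star, so $\beta(p_t)\ge\beta_-$. The lower bound follows from $\beta'\ge-1$.

For the upper bound, Eq. (7) applied to the new star gives $-\ln f(p_t)\le\beta_++2\Theta_t$. Applied to the original star, with $\bar\epsilon(r)\ge\bar\epsilon(R)$, it gives

$$
\beta_s\le-\ln f(p_t)-H_t+3p_t/\bar\epsilon(R).
$$

For $\nu_+=1$, Result 3(b) extends the upper bound to all $T_c\le0$.

As an illustration, a crust with $H_t=0.03$ lowers the bound $C>1/4$ to $C>0.235$. The upper bounds in Eq. (1) are unaffected whenever $H_t\ge2\Theta_t+4\pi R^3p_t/M$.

## V. Conclusions

We have characterized the exact spread of the relation between compactness and $p_c/\epsilon_c$, up to the point where the central trace vanishes, for every causal stiffness band above $\Gamma=2$. For $\Gamma\ge3$ the critical compactness lies within 10% of $0.275$, however the EoS varies inside the class. The near-universality found in Refs. [2–4] is thus a theorem for sufficiently stiff matter.

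The thresholds require no prior distribution over the class. A causal $2M_\odot$ star must have $T_c>0$ if $R\le9.8$ km and $\Gamma\ge3$, or if $R\le9.4$ km and $\Gamma\ge2$. These radii are smaller than the $10.7$ km that Ref. [2] found at 90% confidence. Some difference is unavoidable: the star $S$ has $T\le0$ throughout and $C>0.282$, above the interval of Ref. [2]. For $\Gamma\ge3$, the optimal threshold lies between $0.282$ and $0.300$.

Three limitations remain. First, we have not evaluated the sharp endpoints numerically, although each now requires only a one-parameter search. Second, radial stability was not imposed, so the bounds apply to stable stars but may not be sharp among them. Third, Results 1 and 2 do not cover cores with $\Gamma<2$, which the sample of Ref. [2] allows. Result 3(a) does cover such cores.
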